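\documentclass[11pt,a4paper]{article}
\usepackage[margin=24mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs,enumitem}
\setlist{nosep,leftmargin=2em}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\operatorname{ind}}
\title{Holey Mutually Orthogonal Latin Squares:\\
A Linear Lower Bound for Every Large Hole Size,\\
and a Square-Root Bound for Holes of Size Two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A \textit{holey Latin square} of type $h^t$ has order $ht$, with $t$ disjoint $h\times h$ blocks left empty. Let $N(h^t)$ be the largest number of mutually orthogonal squares of this type. Always $N(h^t)\le t-2$. The standard way to approach this bound needs equally many ordinary mutually orthogonal Latin squares (MOLS) of order $h$. This paper removes that requirement. For \emph{every} large $h$, and every prime power $t\le h^{0.487}$ in a fixed arithmetic progression, $N(h^t)\ge ct-2$ with an absolute constant $c>0$. The construction mixes arrays whose orders are two primes a bounded distance apart. It also yields ordinary MOLS of order $t(m-1)+1$ without using MOLS of order $m-1$. A second, explicit construction treats the smallest holes: $N(2^{q^2})\ge q-2$ for all prime powers $q\equiv7,11\pmod{12}$.
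\end{abstract}

\section{Introduction}

Write $N(n)$ for the largest number of mutually orthogonal Latin squares (MOLS) of order $n$. Chowla, Erd\H{o}s and Straus \cite{CES} showed that $N(n)$ is at least a fixed power of $n$ for large $n$. The exponent was raised to $1/17$ by Wilson \cite{Wilson74}, to $1/14.8$ by Beth \cite{Beth}, and to $1/14.3$ by Lu \cite{Lu}. Erd\H{o}s asked whether $N(n)\gg n^{1/2}$ \cite{Erdos}. For individual orders, Rosin \cite{Rosin} has recently improved 33 lower bounds below 500.

Many constructions, including those of \cite{Rosin} at orders 78 and 92, first build squares with holes and then fill them. Split a set of $ht$ symbols into $t$ \textit{holes} of size $h$, and use the same set to index rows and columns. In a \textit{holey Latin square of type $h^t$}, a cell is empty exactly when its row and column lie in one hole. Each row and each column contains every symbol outside its own hole once. Two such squares are \textit{orthogonal} if superimposing them gives every ordered pair of symbols from different holes once. Let $N(h^t)$ be the largest size of a pairwise orthogonal set \cite{DS}.

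The upper bound is $N(h^t)\le t-2$. For a prime power $t$, the direct product gives
\begin{equation}\label{eq:product}
 N(h^t)\ge\min\{t-2,\ N(h)\}.
\end{equation}
For an arbitrary large $h$, the results just quoted make this linear in $t$ up to about $t=h^{1/14.3}$. A second method avoids $N(h)$ by developing a small array under a multiplicative subgroup of $\F_t$. It goes back to Wilson \cite{Wilson72} and to Dinitz and Stinson \cite{DS}. Bailey, del Valle and Dukes \cite{BVD} used it to prove $N(h^t)\ge(\log t)^{1/\delta}$ for every $\delta>2$ and all $t>t_0(h,\delta)$. The logarithm arises because each pair of coordinates imposes its own cyclotomic conditions.

In the first construction below, only a bounded number of cyclotomic conditions are needed, however many squares are wanted. The price is then a constant factor (Sections~\ref{sec:local} and~\ref{sec:global}). The second construction attaches signs to two families of polynomials, and reaches the square-root scale with holes of size two (Section~\ref{sec:two}).

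These results fall short of the central problem. They do not answer Erd\H{o}s's question, and they give no new bound on $N(n)$ valid for all $n$, because the holes must still be filled.

\section{Results}

\begin{theorem}\label{thm:main}
There are an even integer $\lambda$ and a constant $c>0$ with the following property. For every $\eps>0$, every integer $h\ge h_0(\eps)$, and every prime power $t\equiv\lambda+1\pmod{2\lambda}$,
\[
 N(h^t)\ \ge\ \min\{ct,\ h^{19/39-\eps}\}-2 .
\]
\end{theorem}

The progression contains a positive proportion of the primes, and there is no arithmetic condition on $h$. For large $t\le h^{0.487}$ in the progression, the theorem determines $N(h^t)$ up to a constant factor. To get this from \eqref{eq:product} one would need $N(h)\gg h^{0.487}$ for all large $h$, which is nearly what Erd\H{o}s asked for. The constant $c$ is very small, so the theorem has no effect on tables.

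The usual recursion for order $t(m-1)+1$ needs MOLS of both orders $m$ and $m-1$. Theorem~\ref{thm:main} makes the second unnecessary.

\begin{corollary}\label{cor:fill}
For $t$ as above and all $m>h_0(\eps)$,
\[
 N\bigl(t(m-1)+1\bigr)\ \ge\ \min\bigl\{N(m),\ ct-2,\ (m-1)^{19/39-\eps}-2\bigr\}.
\]
\end{corollary}

For $h=2$, the product \eqref{eq:product} gives only one square.

\begin{theorem}\label{thm:two}
If $q\equiv7$ or $11\pmod{12}$ is a prime power, then $N(2^{q^2})\ge q-2$.
\end{theorem}

Hence $N(2^t)\ge\sqrt t-2$ for infinitely many $t$. The first cases are listed below.
\begin{center}
\begin{tabular}{lrrrrr}
\toprule
Number of holes $t$ & 49 & 121 & 361 & 529 & 961\\
Order $2t$ & 98 & 242 & 722 & 1058 & 1922\\
Squares constructed & 5 & 9 & 17 & 21 & 29\\
\bottomrule
\end{tabular}
\end{center}

\section{AI Usage}

The constructions and the text were produced by a large language model. No proof relies on a computation, and the arrays have not been checked by computer.

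\section{Common representations and quoted results}

\subsection{Holey arrays}
An array \textit{covers} an ordered pair of symbols once if, for any two distinct columns, exactly one row has that pair in those columns. It \textit{avoids} the pair if no row does. An \textit{orthogonal array} covers every pair once. A \textit{holey array of type $h^t$} covers each pair from different holes once, and avoids each pair from a single hole.

Use the first two entries of a row as the address of a cell, and the other entries as the contents of that cell in the different squares. An orthogonal array with $k$ columns is then the same as $k-2$ MOLS, and a holey array is the same as $k-2$ orthogonal holey squares. The entries of a row of a holey array lie in distinct holes, so $k\le t$. This is the upper bound quoted above.

\paragraph{Field arrays.}
For a prime power $r\ge k$, choose $k$ distinct elements $\gamma_1,\ldots,\gamma_k$ of $\F_r$. The rows $(\alpha+\beta\gamma_1,\ldots,\alpha+\beta\gamma_k)$, for $\alpha,\beta\in\F_r$, form an orthogonal array $A(r)$. Deleting the rows with $\beta=0$ leaves an array $A^*(r)$, which covers each pair of distinct symbols once and avoids equal pairs. Pairing every row of $A(r)$ with every row of $A^*(t)$ gives a holey array $A(r)\times A^*(t)$ of type $r^t$.

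\paragraph{Filling the holes.}
Suppose that a holey array of type $h^t$ and an orthogonal array of order $h+1$ both have $k$ columns. Adjoin one symbol $\infty$. After permuting symbols within columns, we may assume that the orthogonal array contains a constant row. Place a copy on each hole together with $\infty$, so that this row becomes $(\infty,\ldots,\infty)$, and keep that row only once. This proves the standard inequality
\[
 N(ht+1)\ge\min\{N(h^t),N(h+1)\}.
\]
Corollary~\ref{cor:fill} therefore follows from Theorem~\ref{thm:main}.

\subsection{Three theorems on primes}
\begin{enumerate}[label=(P\arabic*),leftmargin=3em]
\item There are constants $C$ and $D\ge4$ such that, for all large $x$, at least $x/(\log x)^C$ primes $p\in[x,2x]$ have a prime $p'$ with $p+4\le p'\le p+D$. This is Maynard's quantitative form of bounded gaps \cite{Maynard}, applied to one fixed admissible tuple whose members are at least 4 apart.
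\item For fixed $\eta>0$ and $B>0$, the interval $[n,n+n^{1/20+\eta}]$ contains a prime for all but $O(Y/(\log Y)^B)$ integers $n\le Y$ (Jia \cite{Jia}).
\item Every large odd integer $u$ is a sum of three primes in $[u/4,u/2]$. This is Vinogradov's theorem with nearly equal summands (Haselgrove \cite{Haselgrove}).
\end{enumerate}

\smallskip\noindent
Fix $D$ from (P1). Let $\lambda$ be an even positive integer divisible by $(a+b)(ab)^{ab+b}$ for all positive integers $a,b$ with $a+b\le D$. Put
\[
 M=\lambda D^2,\qquad c_0=(2M\lambda^M)^{-2}.
\]

\subsection{Cyclotomic classes}
Let $t\equiv\lambda+1\pmod{2\lambda}$ be a prime power, and let $\omega$ generate $\F_t^*$. Define $\ind(\omega^j)=j\bmod\lambda$, and let $H$ be the kernel of $\ind$. Since $(t-1)/\lambda$ is odd,
\begin{equation}\label{eq:minus}
 \ind(-1)=\lambda/2 .
\end{equation}
We use the following standard estimate; compare \cite{Wilson72}.

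\begin{lemma}\label{lem:weil}
Suppose $c_0t\ge1$ and $m\le M$. Given distinct $x_1,\ldots,x_m\in\F_t$ and any $e_1,\ldots,e_m\in\Z_\lambda$, at least $c_0t$ elements $x\notin\{x_1,\ldots,x_m\}$ satisfy $\ind(x-x_i)=e_i$ for all $i$.
\end{lemma}

\begin{proof}
We may assume $m\ge1$. Expand each condition in the $\lambda$ characters of $\F_t^*/H$, and sum over $x\notin\{x_1,\ldots,x_m\}$. The term with all characters trivial contributes $(t-m)/\lambda^m$. By Weil's bound \cite[Theorem 5.41]{LN}, a sum involving $j\ge1$ nontrivial characters has absolute value at most $(j-1)\sqrt t+(m-j)\le(m-1)\sqrt t$. There are fewer than $\lambda^m$ such sums, each with a coefficient of absolute value $\lambda^{-m}$. The count is therefore at least $t/\lambda^M-M\sqrt t$. As $\sqrt t\ge2M\lambda^M$, this is at least $t/(2\lambda^M)\ge c_0t$.
\end{proof}

\section{Hole sizes between two close primes}\label{sec:local}

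Suppose that $v$ lies between primes $p$ and $p'$. We imitate an array of order $v$ by several field arrays of orders $p$ and $p'$. Almost every symbol takes part once in each of them. A bounded set $Z$ of symbols absorbs the difference in size, by being omitted from some arrays and repeated in others.

\begin{lemma}\label{lem:local}
Let $p<p'\le p+D$ be primes, let $p\le v\le p'$, and let $k\le p$. Let $t\equiv\lambda+1\pmod{2\lambda}$ be a prime power with $v\le c_0t$. Let $Z\subseteq V$ be sets with $|V|=v$ and $|Z|=(v-p)(p'-v)$. Then there is a $k$-column array over $V\times\F_t$ which avoids the pair $((y,\alpha),(y',\alpha'))$ if $\alpha=\alpha'$ or $y=y'\notin Z$, and covers every other pair once.
\end{lemma}

The proof occupies the next three subsections. Write $R=V\setminus Z$.

\subsection{Layers and slots}
We construct $\lambda$ \textit{layers}, indexed by $j=0,\ldots,\lambda-1$. Layer $j$ has its own set $I_j$ of \textit{slots}, and a map $\pi:I_j\to Z$. Put $\pi(y)=y$ for $y\in R$. The layers will have three properties.
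\begin{enumerate}[label=(L\arabic*),leftmargin=3em]
\item The size $|R|+|I_j|$ is $p$ or $p'$.
\item For each $z\in Z$, exactly $\lambda$ slots in all are mapped to $z$.
\item For all $z,z'\in Z$, equal or not, exactly $\lambda$ ordered pairs of distinct slots in a common layer are mapped to $(z,z')$.
\end{enumerate}

\smallskip\noindent
If $v\in\{p,p'\}$, then $Z$ is empty and we take no slots. Otherwise put $a=v-p$, $b=p'-v$, and $\ell=ab=|Z|$. Give $\ell-a$ slots to a fraction $b/(a+b)$ of the layers, and $\ell+b$ slots to the others. This ensures (L1). Among the layers with $s$ slots, use each of the $\ell^s$ maps to $Z$ equally often. The choice of $\lambda$ makes this possible.

The number $s$ of slots in a uniformly chosen layer has mean $\ell$ and variance
\[
 \frac{ba^2+ab^2}{a+b}=ab=\ell .
\]
Thus $s(s-1)$ has mean $\ell^2$. A given slot is mapped to $z$ by a fraction $1/\ell$ of the maps, and two given slots are mapped to $(z,z')$ by a fraction $1/\ell^2$. This proves (L2) and (L3). The total number of slots is $\lambda\ell\le M$.

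\subsection{Choosing the offsets}
We assign distinct elements $x_w\in\F_t$ to all slots $w$ and to all $w\in R$. For distinct $w,w'\in R\cup I_j$, call
\[
 j+\ind(x_w-x_{w'})\in\Z_\lambda
\]
the \textit{class} of the triple $(j,w,w')$. We need the following property.
\begin{quote}
$(*)$\ Let $y,y'\in V$, excluding the case $y=y'\in R$. Then the triples $(j,w,w')$ with $\pi(w)=y$ and $\pi(w')=y'$ take each class exactly once.
\end{quote}

\paragraph{Two symbols of $Z$.}
We first decide which classes we want. For each unordered pair of distinct $z,z'\in Z$, fix an order $(z,z')$, and give different classes to the $\lambda$ triples in (L3). For $z=z'$, the $\lambda$ triples form $\lambda/2$ pairs under exchanging the two slots. Give the classes $0,\ldots,\lambda/2-1$ to one triple from each pair. In both cases, give the exchanged triple the class that is larger by $\lambda/2$. These choices agree with \eqref{eq:minus}, and they satisfy $(*)$ on $Z\times Z$.

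Now choose the offsets of the slots one at a time. Each new offset has a prescribed index relative to each earlier slot of its layer. Prescribe its index relative to the other earlier slots arbitrarily. Lemma~\ref{lem:weil} supplies such an offset.

\paragraph{One symbol of $R$ and one of $Z$.}
Using (L2), label every slot $i$ by $e_i\in\Z_\lambda$, so that the slots mapped to any one $z$ have different labels. Consider the conditions
\begin{equation}\label{eq:regular}
 j+\ind(x-x_i)=e_i\qquad\text{for all $j$ and all $i\in I_j$}.
\end{equation}
By Lemma~\ref{lem:weil} they have at least $c_0t\ge v$ solutions $x$. Take the offsets $x_y$, for $y\in R$, to be distinct solutions. Then $(*)$ holds on $R\times Z$, and by \eqref{eq:minus} also on $Z\times R$.

\paragraph{Two distinct symbols of $R$.}
The classes $j+\ind(x_y-x_{y'})$ run through $\Z_\lambda$ as $j$ does, whatever the distinct offsets are. These pairs, which are nearly all of the pairs, impose no condition. This is why $t$ need only be a constant multiple of $v$.

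\subsection{Development}
By (L1), there is a copy of $A^*(p)$ or $A^*(p')$ with $k$ columns on the symbol set $R\cup I_j$. For each layer $j$, each row $(w_1,\ldots,w_k)$ of this copy, each $\eta\in H$ and each $\beta\in\F_t$, output the row with entries
\begin{equation}\label{eq:develop}
 \bigl(\pi(w_i),\ \eta\,\omega^jx_{w_i}+\beta\bigr),\qquad i=1,\ldots,k.
\end{equation}
The $w_i$ are distinct, and so are their offsets. The output therefore avoids the pairs named in the lemma.

Prescribe any other pair $((y,\alpha),(y',\alpha'))$ in two columns. A row producing it comes from a triple $(j,w,w')$ with $\pi(w)=y$, $\pi(w')=y'$ and
\[
 \eta\,\omega^j(x_w-x_{w'})=\alpha-\alpha'.
\]
The class of this triple must be $\ind(\alpha-\alpha')$, and by $(*)$ exactly one triple has that class. It determines the row of the field array. The displayed equation then determines $\eta\in H$, and $\alpha$ determines $\beta$. This proves Lemma~\ref{lem:local}.\qed

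\paragraph{A small example.}
When $p'=p+2$, two layers suffice. Take $p=3$, $p'=5$, $v=4$ and $t=7$, with $\omega=3$ and $H=\{1,2,4\}$. Let $Z=\{z\}$ and $R=\{y_1,y_2,y_3\}$. Layer 0 has two slots, with offsets 0 and 1, and layer 1 has none. Property $(*)$ asks that exactly one of $x_y$ and $x_y-1$ be a square, both being nonzero. This holds for $x_y=3,4,5$. The two layers become
\[
 \{(y_1,3),(y_2,4),(y_3,5),(z,0),(z,1)\},\qquad
 \{(y_1,2),(y_2,5),(y_3,1)\}.
\]
Place three-column copies of $A^*(5)$ and $A^*(3)$ on these sets, and apply all maps $\alpha\mapsto\eta\alpha+\beta$ to the second components. This gives $(20+6)\cdot21=546$ rows. Adding $A^*(7)$ on each set $\{y_i\}\times\F_7$ gives $672=28\cdot24$ rows, which form a holey array of type $4^7$.

\section{Assembling holes of every large size}\label{sec:global}

\subsection{The recursive step}
This is Wilson's construction with several truncated columns \cite{Wilson74}, with Lemma~\ref{lem:local} in place of the usual ingredients of consecutive orders.

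\begin{lemma}\label{lem:assemble}
Let $p,p'$ be primes with $p+4\le p'\le p+D$ and $p\ge\max\{k,D^2\}$. Let $t\equiv\lambda+1\pmod{2\lambda}$ be a prime power with $p+4\le c_0t$. Let $s\ge k+4$ be prime, and let each of $u_1,\ldots,u_4$ be zero or a prime in $[k,s]$. Then there is a $k$-column holey array of type $h^t$, where
\[
 h=ps+u_1+u_2+u_3+u_4 .
\]
\end{lemma}

\begin{proof}
Take $A(s)$ with $k+4$ columns as a master array. In column $k+i$, select a set $U_i$ of $u_i$ symbols, and regard the four sets as disjoint. Let $P$ be a set of size $p$, and put
\[
 S=(\F_s\times P)\cup U_1\cup\cdots\cup U_4 .
\]
The final symbol set is $S\times\F_t$, with holes $S\times\{\alpha\}$.

Consider a master row with first entries $w_1,\ldots,w_k$, and let $E$ be its set of selected entries. Apply Lemma~\ref{lem:local} to $V=P\cup E$, which has between $p$ and $p+4$ elements. Since $|Z|\le D^2\le p$, we can choose $Z\subseteq P$. For every $y\in P\setminus Z$, add a copy of $A^*(t)$ on $\{y\}\times\F_t$. The resulting local array avoids the pairs with $\alpha=\alpha'$ or $y=y'\in E$, and covers all others once. In column $i$, rename each $y\in P$ as $(w_i,y)$. Output these rows for every master row. Finally, for each nonempty $U_i$, output $A(u_i)\times A^*(t)$ on $U_i\times\F_t$.

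No row has two entries in one hole. Prescribe $(\xi,\alpha)$ and $(\xi',\alpha')$ in two columns, with $\alpha\ne\alpha'$. If $\xi$ and $\xi'$ do not lie in the same $U_i$, they specify entries in two different master columns. These determine one master row, whose local array contains the pair once. If $\xi,\xi'\in U_i$, no local array contains the pair, because $|E\cap U_i|\le1$ and equal symbols of $E$ are avoided. The product array on $U_i\times\F_t$ contains it once.
\end{proof}

\subsection{Choosing the primes}

\begin{lemma}\label{lem:primes}
There is an absolute constant $x_0\ge D^2$ with the following property. Let $0<\eps<1/10$, let $h\ge h_0(\eps)$, and let $x_0\le x\le h^{19/39-\eps}$. Then there are primes $p,p',s$ with
\[
 x\le p\le2x,\qquad p+4\le p'\le p+D,\qquad (p+1)s\le h\le(p+2)s .
\]
\end{lemma}

\begin{proof}
Put $Y=h/x$. Then $Y\ge h^{20/39}$, and so $x\le Y^{19/20-\eps}$. For each prime $p$ counted in (P1), let
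\[
 J_p=\Bigl[\frac h{p+2},\ \frac h{p+1}\Bigr].
\]
If $x_0$ is large, these intervals are disjoint, lie in $[Y/3,Y]$, and have length at least $Y/(5x)\ge Y^{1/20+\eps}/5$.

Suppose that none contains a prime. Then each contains at least $Y/(10x)$ integers $n$ for which $[n,n+n^{1/20+\eps/2}]$ has no prime. By (P1), the number of such $n\le Y$ is at least
\[
 \frac{x}{(\log x)^C}\cdot\frac{Y}{10x}\ \ge\ \frac{Y}{10(\log Y)^C}.
\]
For large $h$ this contradicts (P2) with $B=C+1$. Hence some $J_p$ contains a prime $s$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
We may assume $\eps<1/10$. Put $c=c_0/(3x_0)$. If $c_0t/3<x_0$, then $ct<1$ and there is nothing to prove. Otherwise set
\[
 x=\min\{c_0t/3,\ h^{19/39-\eps}\},\qquad k=\lceil x\rceil .
\]
For large $h$ we have $x\ge x_0$. Take $p,p',s$ from Lemma~\ref{lem:primes}. Then $p\ge\max\{k,D^2\}$ and $p+4\le3x\le c_0t$. Also $s\ge h^{20/39}/3\ge8k$ when $h$ is large.

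The remainder $u=h-ps$ lies in $[s,2s]$. If $u$ is odd, apply (P3). If $u$ is even, first subtract an odd prime in $[u/4,u/2]$, and apply (P3) to what is left. In either case $u$ is a sum of three or four primes in
\[
 [u/8,u/2]\subseteq[s/8,s]\subseteq[k,s].
\]
Lemma~\ref{lem:assemble} now gives $N(h^t)\ge k-2\ge x-2$, as required.\qed

\section{Holes of size two: quadratics and cubics with opposite signs}\label{sec:two}

Let $q\equiv7$ or $11\pmod{12}$, and let $\chi$ be the quadratic character of $\F_q$. The characteristic is neither 2 nor 3, and $\chi(-1)=-1$. The columns are indexed by the elements $\gamma\in\F_q$, and the symbols are $\F_q^2\times\{\pm1\}$.

We take two orthogonal arrays over $\F_q^2$ and attach a sign to each entry. The signs are arranged so that, wherever the two arrays cover the same pair, the products of the two signs are opposite. Complementary families distinguished by $\chi$ also occur in the index-two difference matrices of Jungnickel \cite{Jungnickel}. Our second array comes from the tangents of a twisted cubic, which appear in Walker's translation planes \cite{Walker}.

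\subsection{The two families}
Each row has an associated polynomial $g$ of degree at most one.
\begin{description}
\item[Family A.] Choose $F(X)=a_2X^2+a_1X+a_0$ and $\tau\in\F_q$, and put $g(X)=a_2X+\tau$. The entry in column $\gamma$ is $\bigl(F(\gamma),\,F'(\gamma)+g(\gamma)\bigr)$.
\item[Family B.] Choose $F$ of degree at most three, and put $g=F''/2$. The entry in column $\gamma$ is $\bigl(F(\gamma),\,F'(\gamma)\bigr)$.
\end{description}

\smallskip\noindent
Discard the rows with $g=0$. Put $\kappa=1$ in family A and $\kappa=-1$ in family B. Give the entry in column $\gamma$ the sign
\begin{equation}\label{eq:sign}
 \sigma(\gamma)=\begin{cases}
 \chi(g(\gamma)),&g(\gamma)\ne0,\\
 \kappa\,\chi(g'),&g(\gamma)=0 .
 \end{cases}
\end{equation}
In the second case the constant $g'$ is nonzero. Output each row twice, once with the signs $\sigma$ and once with the signs $-\sigma$.

\subsection{The pair check}
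Fix columns $\gamma_1\ne\gamma_2$ and entries $(y_1,z_1),(y_2,z_2)\in\F_q^2$. Define
\[
 \delta=\gamma_1-\gamma_2,\qquad \mu=\frac{y_1-y_2}{\delta},\qquad
 L_1=2z_1+z_2-3\mu,\qquad L_2=z_1+2z_2-3\mu .
\]
A row with these two entries satisfies
\begin{equation}\label{eq:identity}
 (L_1,L_2)=\begin{cases}
 \bigl(3g(\gamma_1),\ 3g(\gamma_2)\bigr)&\text{in family A},\\
 \bigl(\delta g(\gamma_1),\ -\delta g(\gamma_2)\bigr)&\text{in family B}.
 \end{cases}
\end{equation}
To check this, note that the linear part of $F$ contributes nothing to either side. In family A,
\[
 L_1=2(3a_2\gamma_1+\tau)+(3a_2\gamma_2+\tau)-3a_2(\gamma_1+\gamma_2)=3(a_2\gamma_1+\tau).
\]
In family B, the polynomial $F=X^2$ has $g=1$ and $L_1=\delta$. The polynomial $F=X^3$ has $g=3X$ and
\[
 L_1=6\gamma_1^2+3\gamma_2^2-3(\gamma_1^2+\gamma_1\gamma_2+\gamma_2^2)=3\gamma_1\delta .
\]
Linearity gives the formula for $L_1$, and exchanging the columns gives the formula for $L_2$.

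Before any rows are discarded, each family is a four-dimensional vector space, and the two entries depend linearly on the row. If both entries vanish, then \eqref{eq:identity} forces $g=0$. In that case $F$ is linear with two roots, so $F=0$. Thus each family has exactly one row with the prescribed entries.

\paragraph{The holes.}
These two rows are discarded exactly when $L_1=L_2=0$. Since $3\ne0$, this means $z_1=z_2=\mu$. In column $\gamma$, rename the entry $(y,z)$ as the linear polynomial $y+z(X-\gamma)$. The condition $z_1=z_2=\mu$ says precisely that the two entries have the same name. So the array avoids all pairs within the $q^2$ sets $\{\text{name}\}\times\{\pm1\}$. These are the holes.

\paragraph{Pairs from different holes.}
Now let $(L_1,L_2)\ne(0,0)$. Equations \eqref{eq:sign} and \eqref{eq:identity} give the following values of $\sigma(\gamma_1)\sigma(\gamma_2)$.
\begin{center}
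\begin{tabular}{lcc}
\toprule
Case & Family A & Family B\\
\midrule
$L_1L_2\ne0$ & $\chi(L_1L_2)$ & $\chi(-L_1L_2)$\\
$L_1=0$ & $\chi(-\delta)$ & $-\chi(-\delta)$\\
$L_2=0$ & $\chi(\delta)$ & $-\chi(\delta)$\\
\bottomrule
\end{tabular}
\end{center}
For the second line, use $g(\gamma_1)=0$ and $g(\gamma_2)=-\delta g'$; the third line is symmetric. Since $\chi(-1)=-1$, the two products are opposite in every case. The two copies of one row therefore supply the sign pairs $(+,+)$ and $(-,-)$. The two copies of the other supply $(+,-)$ and $(-,+)$.

Every pair from different holes is thus covered once. We have a holey array of type $2^{q^2}$ with $q$ columns, which proves Theorem~\ref{thm:two}.\qed

\paragraph{A small example.}
Take $q=7$, and prescribe $(1,0)$ in column 1 and $(0,0)$ in column 0. In family A the row has $F=X$ and $g=-1$, so its signs are $(-,-)$. In family B it has $F=3X^2-2X^3$ and $g=3-6X$. Here $g(1)=4$ is a square and $g(0)=3$ is not, so the signs are $(+,-)$. The negated copies supply the other two sign pairs.

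\end{document}
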